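# A Short Proof of the Optimality Theorems for Node Computations in Message Passing Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node in a message passing algorithm turns $n$ incoming messages into $n$ outgoing ones, the $k$-th of which combines all inputs but the $k$-th. He, Cai, and Zhou studied the structures that do this with binary trees sharing their common subtrees. They showed that the minimum complexity is $3n-6$, that the structures attaining it correspond to trees with internal degree three, and that the least latency among these structures is $\delta+\lceil\log(n-2^\delta)\rceil$, where $\delta=\lfloor\log(n/2)\rfloor$. We give a short, self-contained proof of this theorem. Each operation receives an index between $3$ and $n$, and every index is shown to occur at least three times. In the case of equality, the three operations of index $3$ force the tree. The proof uses no induction on $n$, no graph surgery, and no enumeration. We also prove their exact results on latency-optimal structures and their general complexity bound $n\lceil\log n\rceil-2$.

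## I. Introduction

Message passing algorithms, such as the decoders of low-density parity-check codes, repeat one local task at each node. Given $x_1,\dots,x_n$, the node must produce $y_1,\dots,y_n$, where $y_k$ combines all $x_i$ with $i\ne k$ by a binary operation. Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$, and logarithms are binary.

A familiar example is $y_k=\min_{i\ne k}x_i$, which occurs in min-sum decoding. The forward-backward method [2] spends $n-2$ operations on prefixes, $n-2$ on suffixes, and $n-2$ on joining a prefix to a suffix. Its complexity is thus $3n-6$, and its latency is $n-2$.

How small can these two quantities be? He, Cai, and Zhou [1] gave the following answers, which we prove here.

- The minimum complexity is $3n-6$. The structures attaining it are in bijection with the trees that have leaves $x_1,\dots,x_n$ and internal degree three. Their minimum latency is $\delta+\lceil\log(n-2^\delta)\rceil$, where $\delta=\lfloor\log(n/2)\rfloor$.
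- The minimum latency is $\lceil\log(n-1)\rceil$. If $n-1$ is a power of two, the minimum complexity at this latency is $n\log(n-1)$.
- Every feasible latency bound can be met with complexity at most $n\lceil\log n\rceil-2$.

The first item is the main theorem, and its hard part is the description of all optimal structures. In [1], this description requires two graph transformations, one deleting an input and one inserting an input, and a simultaneous induction on five properties. Structures and trees are then counted separately to show that every optimal structure comes from a tree. We replace all of this with one direct count (Lemma 1), its equality case (Lemma 2), and a short argument about sets (Appendix A).

The problem also has a history in circuit complexity. Valiant [3] gave a linear-size tree-based circuit for it; see also [4]. Sergeev [5] records the value $3n-6$ as known, and to our knowledge it goes back to Chashkin [6]. Lu, He, and Tang [7] extend the tree construction to operations with more inputs, and refer to [1] for optimality in the binary case.

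Several ingredients below are borrowed. Lemma 1 is a non-inductive form of the count in [1, Lemma 1], which removes three operations per input. The tree representation and the three constructions come from [1]. Representing a cross-free family of sets by a tree is a classical idea of Buneman [8] and of Edmonds and Giles [9]. Rank arguments like the one in Section V are standard for linear circuits [5], [10]. Our contribution is the index of Section IV-A and the observation that renumbering the inputs settles the equality case at once. No proof below depends on a cited result.

Sections II and III fix the terminology. Sections IV, V, and VI treat the three items in turn, and Section VII concludes.

## II. Preliminaries

In a *binary tree*, every node has either no children or two unordered children. Edges point toward the root, and the leaves are distinct members of $X=\{x_1,\dots,x_n\}$. The *support* of a node $v$ is
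$$\sigma(v)=\{i\in[n]: v\text{ is reachable from }x_i\},$$
so that $\sigma(x_i)=\{i\}$. We use two elementary facts.

- **(P1)** A binary tree with $m$ leaves has $2m-1$ nodes, and its least possible height is $\lceil\log m\rceil$. If it has $2^r$ leaves and height $r$, it is perfect, that is, all leaves have depth $r$.
- **(P2)** Two different nodes of a binary tree have different supports, which are nested or disjoint. The supports determine the tree, since the children of $v$ carry the maximal supports properly contained in $\sigma(v)$.

## III. Structures for Node Computation

The model is that of [1].

**Definition 1.** For each $k\in[n]$, let $T_k$ be a binary tree with leaves $X\setminus\{x_k\}$, and call its root $y_k$. The *structure* $S$ with trees $T_1,\dots,T_n$ is the directed acyclic graph obtained from these trees by merging identical subtrees. We regard each $T_k$ as a subgraph of $S$. The nodes outside $X$ are the *computation nodes*.

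**Definition 2.** The *complexity* $c(S)$ is the number of computation nodes. The *latency* $l(S)$ is the length of a longest directed path. A structure is *complexity-optimal* or *latency-optimal* if it minimizes the respective quantity for the given $n$.

Every node lies in some $T_k$, so no support equals $[n]$. A computation node $v$ with children $a$ and $b$ therefore partitions $[n]$ into three nonempty *blocks*: the *child blocks* $\sigma(a)$ and $\sigma(b)$, and the *outer block* $[n]\setminus\sigma(v)$.

## IV. Complexity-Optimal Structures

We first count computation nodes and examine the case of equality. We then identify the optimal structures with trees and read off their latency.

### A. Counting Computation Nodes

Define the *index* of a computation node to be the largest of the minima of its three blocks. These minima are distinct, so the index lies in $\{3,\dots,n\}$. For example, the forward-backward structure for $n=4$ has the following nodes, with the outer block written last.

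| Index | Blocks of the nodes |
|---|---|
| 3 | $(1,\,2;\ 34)$, $\ (1,\,34;\ 2)$, $\ (2,\,34;\ 1)$ |
| 4 | $(12,\,3;\ 4)$, $\ (12,\,4;\ 3)$, $\ (3,\,4;\ 12)$ |

**Lemma 1.** For every structure and every $m\in\{3,\dots,n\}$, there are three distinct nodes of index $m$ such that one lies in $T_m$ and the other two have $m$ in their supports.

*Proof.* Call $1,\dots,m-1$ *small*. There are at least two small numbers. A node has index $m$ if one of its blocks has minimum $m$ and each of the other two contains a small number.

Let $u$ be the lowest common ancestor of $x_1,\dots,x_{m-1}$ in $T_m$. Both of its child blocks contain small numbers, and its outer block contains $m$ but no small number. So $u$ has index $m$.

For small $k$, let $w_k$ be the first node on the path from $x_m$ to $y_k$ whose support contains a small number. It exists because $\sigma(y_k)$ contains one. The child block of $w_k$ containing $m$ has minimum $m$, the other child block contains a small number, and the outer block contains $k$. So $w_k$ has index $m$.

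Choose a small $j\in\sigma(w_1)$. Then $w_j\ne w_1$, because $j\notin\sigma(w_j)$. Both nodes have $m$ in their supports, whereas $u$ does not. ∎

**Theorem 1.** The minimum complexity of a structure is $3n-6$.

*Proof.* By Lemma 1, each of the $n-2$ indices occurs at least three times. The forward-backward structure attains the bound. ∎

The numbering of the inputs was arbitrary, and this gives the equality case.

**Lemma 2.** In a complexity-optimal structure, every node $v$ with $k\notin\sigma(v)$ lies in $T_k$.

*Proof.* This is clear for $v\in X$. Otherwise, choose $i$ and $j$ from the two child blocks of $v$. Renumber the inputs, and the outputs with them, so that $(i,j,k)=(1,2,3)$. Then $v$ has index $3$. Since $c(S)=3n-6$, the three nodes given by Lemma 1 are the only nodes of index $3$. As $3\notin\sigma(v)$, the node $v$ is the one that lies in $T_3$. ∎

### B. T-Trees

**Definition 3** ([1]). A *T-tree* is an undirected tree with leaf set $X$ in which every internal node has degree three.

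A T-tree $T$ has $n-2$ internal nodes and $2n-3$ edges. Deleting an edge splits the leaves into two parts, and we call the two corresponding subsets of $[n]$ *sides* of $T$. Exactly one side of each edge avoids a given $k$.

**Construction 1** ([1]). Given a T-tree $T$, obtain $T_k$ by rooting $T$ at $x_k$ and then deleting $x_k$. Let $h(T)$ be the structure with trees $T_1,\dots,T_n$.

The supports in this $T_k$ are exactly the $2n-3$ sides that avoid $k$. The nodes of $h(T)$ correspond to the ordered pairs $(a,b)$ of adjacent nodes of $T$, where $(a,b)$ stands for the subtree rooted at $a$ that remains when the edge to $b$ is cut. Each internal node $a$ gives three computation nodes. The height of $T_k$ is one less than the greatest distance from $x_k$ in $T$. Writing $d(T)$ for the diameter, we obtain
$$c(h(T))=3(n-2),\qquad l(h(T))=d(T)-1.\tag{1}$$

**Theorem 2.** The map $h$ is a bijection from the T-trees to the complexity-optimal structures.

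*Proof.* See Appendix A. ∎

The further properties in [1, Theorem 2] now come as consequences.

- A non-output node $(a,b)$ has exactly two outgoing edges, one for each neighbor of $b$ other than $a$.
- By Lemma 2, a node reaches $y_k$ exactly when its support avoids $k$.
- The unique node whose support is complementary to that of $(a,b)$ is $(b,a)$.
- For $n\ge4$, every T-tree arises exactly once by subdividing one of the $2n-5$ edges of a T-tree with $n-1$ leaves and attaching $x_n$ there. This generates the complexity-optimal structures recursively and shows that there are $(2n-5)!!$ of them.

For integers $L\ge0$, put $N(L)=2^{\lfloor L/2\rfloor}+2^{\lceil L/2\rceil}$. This function is strictly increasing.

**Lemma 3.** A T-tree with $n$ leaves and diameter at most $L+1$ exists if and only if $n\le N(L)$.

*Proof.* See Appendix B. ∎

**Theorem 3.** The minimum latency of a complexity-optimal structure is $\delta+\lceil\log(n-2^\delta)\rceil$, where $\delta=\lfloor\log(n/2)\rfloor$.

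*Proof.* By Theorem 2, (1), and Lemma 3, the minimum is the least $L$ with $n\le N(L)$. We have $2\cdot2^\delta\le n<4\cdot2^\delta$, and $N$ takes the values $2\cdot2^\delta$, $3\cdot2^\delta$, $4\cdot2^\delta$ at $2\delta$, $2\delta+1$, $2\delta+2$. Hence the least $L$ is

- $2\delta$ if $n=2\cdot2^\delta$,
- $2\delta+1$ if $2\cdot2^\delta<n\le3\cdot2^\delta$,
- $2\delta+2$ otherwise.

In these three cases, $\lceil\log(n-2^\delta)\rceil$ equals $\delta$, $\delta+1$, and $\delta+2$, respectively. ∎

## V. Latency-Optimal Structures

**Theorem 4.** The minimum latency of a structure is $\lceil\log(n-1)\rceil$.

*Proof.* The latency is the largest height of a tree $T_k$. These trees have $n-1$ leaves and can be chosen independently, so (P1) applies. ∎

**Construction 2** ([1], for $n=2^r+1$). Arrange $[n]$ on a cycle. For $t=1,\dots,r$, create one node for each of the $n$ cyclic intervals of length $2^t$, with the two halves of the interval as its children. Intervals of length one are the inputs, and intervals of length $2^r=n-1$ are the outputs.

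**Theorem 5.** For $n=2^r+1$ with $r\ge1$, the minimum complexity of a latency-optimal structure is $nr=n\log(n-1)$.

*Proof.* Construction 2 has latency $r$ and complexity $nr$. Conversely, if the latency is $r$, every $T_k$ is perfect by (P1). Fix $t\in[r]$. The supports of size $2^t$ in $T_k$ partition $[n]\setminus\{k\}$. Hence the real span of the indicator vectors of all supports of size $2^t$ contains $\mathbf 1-\mathbf e_k$ for every $k$. These $n$ vectors sum to $(n-1)\mathbf 1$, so they span $\mathbb R^n$. There are therefore at least $n$ supports of each of the $r$ sizes. ∎

## VI. Tradeoff Between Complexity and Latency

For the remaining values of $n$, one explicit structure gives the general bound. It is an unrolled form of the halving argument in [1].

**Construction 3.** Take a binary tree $R$ with leaves $X$ and height $\lceil\log n\rceil$. For each $k$, walk from $x_k$ to the root and list the subtrees hanging off this path. Form $T_k$ by joining the first two subtrees, joining the result to the third, and so on.

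**Theorem 6.** For every $\tau\ge\lceil\log(n-1)\rceil$, Construction 2 or Construction 3 gives a structure with latency at most $\tau$ and complexity at most $n\lceil\log n\rceil-2$.

*Proof.* See Appendix C. ∎

Both constructions list only $O(n\log n)$ nodes. He, Cai, and Zhou also give a dynamic program that usually finds smaller structures, and they conjecture that its output is optimal. We do not reanalyze that algorithm or address the conjecture.

## VII. Conclusion

The main theorem of [1] follows from one count. Every index from $3$ to $n$ is carried by at least three computation nodes. When the count is tight, each node belongs to every output tree that its support permits. The supports are then the sides of a single T-tree, and minimizing the latency amounts to minimizing the diameter of that tree.

## Appendix A: Proof of Theorem 2

By (1) and Theorem 1, $h(T)$ is complexity-optimal. The map $h$ is injective, because attaching $x_n$ to the root of $T_n$ recovers $T$.

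Now let $S$ be complexity-optimal, with trees $T_1,\dots,T_n$. If two supports both avoid some $k$, their nodes both lie in $T_k$ by Lemma 2. So (P2) gives:

$$\text{any two supports in }S\text{ are nested, are disjoint, or have union }[n].\tag{2}$$

Let $T$ be the T-tree obtained by attaching the leaf $x_n$ to the root of $T_n$. Its sides are the supports in $T_n$ and their complements. We claim that every support $A$ in $S$ is a side of $T$.

If $n\notin A$, this follows from Lemma 2. If $n\in A$, then $\bar A=[n]\setminus A$ is a nonempty subset of $\sigma(y_n)$. Let $w$ be the lowest node of $T_n$ with $\bar A\subseteq\sigma(w)$. It suffices to show that $\sigma(w)=\bar A$, which is clear if $w$ is a leaf.

Otherwise, let $B$ be either child block of $w$. By the choice of $w$, the set $B$ meets $\bar A$ but does not contain it. Thus $B\not\subseteq A$ and $A\cup B\ne[n]$. Also $A\not\subseteq B$, since $n\notin B$. By (2), $B$ is disjoint from $A$. This holds for both child blocks, so $\sigma(w)=\bar A$, and the claim follows.

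For each $k$, the $2n-3$ distinct supports in $T_k$ are therefore sides of $T$ that avoid $k$, and so they are all such sides. By (P2), $T_k$ is the $k$-th tree of $h(T)$. Hence $S=h(T)$. ∎

## Appendix B: Proof of Lemma 3

Suppose that $d(T)=L'+1$ with $L'\le L$. On a longest path, cut the edge that leaves $\lfloor L'/2\rfloor$ path edges on one side and $\lceil L'/2\rceil$ on the other. The two components are binary trees rooted at the ends of this edge. Their heights are $\lfloor L'/2\rfloor$ and $\lceil L'/2\rceil$, since a deeper leaf would give a longer path. By (P1), $n\le N(L')\le N(L)$.

Conversely, let $n\le N(L)$. By (P1), we can distribute the $n$ leaves between two nonempty binary trees of heights at most $\lfloor L/2\rfloor$ and $\lceil L/2\rceil$. Joining their roots by an edge gives a T-tree. A path through the new edge has length at most $L+1$, and any other path has length at most $2\lceil L/2\rceil\le L+1$. ∎

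## Appendix C: Proof of Theorem 6

Put $r=\lceil\log n\rceil$. If $n-1$ is a power of two, Construction 2 has minimum latency and complexity $n(r-1)\le nr-2$.

Otherwise $r=\lceil\log(n-1)\rceil\le\tau$, and we use Construction 3. If $x_k$ has depth $s\le r$ in $R$, the listed subtrees have roots at depths $s,s-1,\dots,1$, and their leaves partition $X\setminus\{x_k\}$. The subtree at depth $t$ has height at most $r-t$. Going down from $t=s$, the partial result that includes this subtree has height at most $r-t+1$. So $T_k$ has height at most $r$.

The structure uses the $n-2$ internal nodes of $R$ other than the root, together with at most $r-1$ joins for each $k$. Its complexity is at most $n-2+n(r-1)=nr-2$. ∎

## References

[1] X. He, K. Cai, and L. Zhou, "A class of optimal structures for node computations in message passing algorithms," arXiv:2009.02535, 2020.

[2] X.-Y. Hu, E. Eleftheriou, D.-M. Arnold, and A. Dholakia, "Efficient implementations of the sum-product algorithm for decoding LDPC codes," in *Proc. IEEE Global Commun. Conf.*, vol. 2, 2001, pp. 1036–1036E.

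[3] L. G. Valiant, "Negation is powerless for Boolean slice functions," *SIAM J. Comput.*, vol. 15, no. 2, pp. 531–535, 1986.

[4] P. Kaski, M. Koivisto, and J. H. Korhonen, "Fast monotone summation over disjoint sets," arXiv:1208.0554, 2012.

[5] I. S. Sergeev, "On additive complexity of a sequence of matrices," arXiv:1209.1645, 2012.

[6] A. V. Chashkin, "On the complexity of Boolean matrices, graphs and their corresponding Boolean functions," *Discrete Math. Appl.*, vol. 4, no. 3, 1994.

[7] T. Lu, X. He, and X. Tang, "Two classes of optimal multi-input structures for node computations in message passing algorithms," arXiv:2407.08941, 2024.

[8] P. Buneman, "The recovery of trees from measures of dissimilarity," in *Mathematics in the Archaeological and Historical Sciences*. Edinburgh Univ. Press, 1971, pp. 387–395.

[9] J. Edmonds and R. Giles, "A min-max relation for submodular functions on graphs," *Ann. Discrete Math.*, vol. 1, pp. 185–204, 1977.

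[10] S. Jukna and I. Sergeev, "Complexity of linear Boolean operators," *Found. Trends Theor. Comput. Sci.*, vol. 9, no. 1, pp. 1–123, 2013.
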